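\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[subsection]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\def\eps{\varepsilon}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\hil{\mathcal{H}}
\def\cA{\mathcal{A}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\textbf{Asymptotic normality of the iterated Aluthge transforms of Hilbert space operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_n$ be the $n$-th iterate of a bounded Hilbert space operator $T$ under the Aluthge transform $U|T|\mapsto |T|^{1/2}U|T|^{1/2}$. We prove that every invertible $T$ satisfies
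\[
\big\|\log|T_n|-\log|T_n^*|\,\big\|\le 2^{-n}\binom{n}{\lfloor n/2\rfloor}\log\big(\|T\|\,\|T^{-1}\|\big),
\]
and that this bound is attained. More generally, $\|T_n^*T_n-T_nT_n^*\|\to0$ whenever $0$ lies in the closure of a component of the resolvent set. For such operators on a separable space, $\{T_n\}$ converges in norm \textbf{up to unitary equivalence} if and only if the spectrum of $T$ differs from its essential spectrum only by isolated points, and the limit is then normal. We also show that $\|f(T_n)\|\to\max_{\sigma(T)}|f|$ for every $T$ and every holomorphic $f$, and that $\{T_n\}$ itself converges in norm if $T$ is similar to a unitary operator.
\end{abstract}

\section{Introduction}

Write a bounded operator on a Hilbert space $\hil$ in polar form, $T=U|T|$. Its \textit{Aluthge transform} is $\Delta(T)=|T|^{1/2}U|T|^{1/2}$, and we put $T_n=\Delta^n(T)$. Aluthge \cite{Al} introduced $\Delta$ because it improves $p$-hyponormality. The subject has since been guided by the expectation that the iteration drives an operator towards normality while keeping its spectrum. Jung, Ko and Pearcy \cite{JKP0}, motivated by the invariant subspace problem, conjectured that $\{T_n\}$ always converges in norm to a quasinormal operator.

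For matrices this is true. The limit points of $\{T_n\}$ are normal and have the characteristic polynomial of $T$, by \cite{JKP1} and \cite{An1}. Antezana, Pujals and Stojanoff proved convergence with the stable manifold theorem, first for diagonalizable matrices \cite{APS1} and then for all of them \cite{APS2}. In infinite dimensions the conjecture is false: there are weighted shifts whose iterates diverge even weakly \cite{CJL}.

Little has taken its place for general operators. Yamazaki \cite{Ya} showed that $\|T_n\|$ tends to the spectral radius, and Ando \cite{An2} that the numerical ranges shrink to the convex hull of the spectrum. Foia\c{s}, Jung, Ko and Pearcy \cite{FJKP} showed that $\|f(T_n)\|$ decreases for holomorphic $f$. Finer results concern special classes, such as weighted measure preserving transformations \cite{DS} and compact operators \cite{Ba,St}. Continuous time analogues have been studied in finite von Neumann algebras \cite{HS} and for matrices \cite{Iz}. The general arguments that produce normal limits use a trace or compactness, and neither is available in $B(\hil)$. To our knowledge, it was not known whether the self-commutators $[T_n^*,T_n]=T_n^*T_n-T_nT_n^*$ of the iterates of an invertible operator tend to zero.

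We show that they do, and we find the exact universal rate. If $\kappa(T)=\|T\|\,\|T^{-1}\|$, then
\begin{equation}\label{intro}
\big\|\log|T_n|-\log|T_n^*|\,\big\|\le\beta_n\log\kappa(T),\qquad
\beta_n=2^{-n}\binom{n}{\lfloor n/2\rfloor}\sim\sqrt{\frac{2}{\pi n}}\ ,
\end{equation}
and one bilateral shift gives equality for all $n$ (Theorem \ref{rate}). The estimate involves neither the dimension nor the gaps in the spectrum, on which the contraction rates of \cite{APS1,APS2} depend.

Invertibility can be replaced by a much weaker condition:
\begin{center}
(R)\quad $0$ belongs to the closure of a connected component of $\C\setminus\sigma(T)$.
\end{center}
It holds, for example, if $T$ is invertible, compact or accretive, or has real spectrum. Under (R) we still have $\|[T_n^*,T_n]\|\to0$ (Theorem \ref{normality}). On the other hand, every compact set with $0$ in its interior is the spectrum of an operator for which this fails. An ingredient of the proof is the formula
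\[
\lim_{n\to\infty}\|f(T_n)\|=\max_{\sigma(T)}|f| ,
\]
which holds for \textbf{every} operator (Theorem \ref{calculus}). Its affine case contains the theorems of Yamazaki and Ando.

These results determine, under (R), how much of the original conjecture survives up to unitary equivalence (Theorem \ref{orbits}). Let $\hil$ be separable. The distance from $T_n$ to the normal operators tends to zero exactly when all the Fredholm indices of $T$ vanish. Suitable unitary conjugates of the $T_n$ converge in norm exactly when $\sigma(T)\setminus\sigma_e(T)$ consists of isolated points of $\sigma(T)$. The limit is then a normal operator with the spectrum, essential spectrum and finite multiplicities of $T$. The unitaries cannot be omitted in general. They can be omitted if the powers of $T$ and $T^{-1}$ grow slowly, in particular if $T$ is similar to a unitary operator (Theorem \ref{convergence}).

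The proof of \eqref{intro} is a comparison with the discrete heat equation. On weighted shifts, $\Delta$ averages the logarithms of consecutive weights; see \cite{DS}. We show that a family of affine inequalities between $\log|T|$ and $\log|T^*|$ evolves by the same averaging, for every invertible $T$ (Theorem \ref{key}). Each step uses Furuta's inequality for the chaotic order. That this inequality is suited to $\Delta$ is known from the work of Aluthge \cite{Al} and Tanahashi \cite{Ta}. The new point is to bound $|\Delta(T)|$ and $|\Delta(T)^*|$ using affine functions with different slopes, which produces a gain that accumulates.

Section 2 recalls the results we use. Section 3 states the comparison theorem and derives the main results from it, and Section 4 contains its proof. The Appendix proves an estimate on spectral sets, needed for non invertible operators.

\section{Preliminaries}

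Operators are bounded, $\|\cdot\|$ is the operator norm, and scalars are identified with multiples of the identity. We write $\cN$ for the set of normal operators, $\sigma_e(T)$ for the spectrum in the Calkin algebra, and $D(\mu,r)$ for an open disc. A compact set $K\supseteq\sigma(T)$ is a \textit{spectral set} for $T$ if $\|f(T)\|\le\max_K|f|$ for all rational $f$ with poles off $K$. By Runge's theorem, the same then holds for all $f$ holomorphic near $K$.

Throughout, $B_n$ is a binomial random variable with parameters $n$ and $1/2$. Thus $\beta_n=\max_j\PP(B_n=j)$, and $\beta_n\le n^{-1/2}$ for $n\ge1$.

\subsection{Basic facts about Aluthge transforms}

\begin{pro}\label{basic}
Let $T\in B(\hil)$.
\begin{enumerate}
\item On each bounded set, $\Delta$ is a uniform limit of polynomials in $T$ and $T^*$. Hence it is norm continuous, it acts on every unital $C^*$-algebra, and it commutes with unital $*$-homomorphisms.
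\item $\Delta(T)$ is a norm limit of operators similar to $T$, and $\sigma(\Delta(T))=\sigma(T)$.
\item $\|f(\Delta(T))\|\le\|f(T)\|$ for every $f$ holomorphic near $\sigma(T)$.
\item If $T$ is invertible, then $\Delta((T^*)^{-1})=(\Delta(T)^*)^{-1}$, and
\[
\|\Delta(T)^k\|^2\le\|T^{k-1}\|\,\|T^{k+1}\|\qquad(k\ge1).
\]
\end{enumerate}
\end{pro}

For items 1 and 2 see \cite[Lemmas 2.1 and 2.2]{DS} and \cite{JKP0}, and for item 3 see \cite{FJKP}. The identity in item 4 holds because $(T^*)^{-1}=U|T|^{-1}$. The inequality, used in \cite{Wa}, is Heinz's inequality $\|a^{1/2}Za^{1/2}\|^2\le\|Z\|\,\|aZa\|$ for $a=|T|$ and $Z=T^{k-1}U$.

Items 2 and 3 apply also in the Calkin algebra. Therefore $\Delta$ preserves $\sigma_e(T)$. By item 2 and continuity, it preserves the Fredholm indices of $T-\mu$ and the ranks of the Riesz idempotents. Item 3 gives
\begin{equation}\label{res}
\|(T_n-\mu)^{-1}\|\le\|(T-\mu)^{-1}\|\qquad(\mu\notin\sigma(T)),
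\end{equation}
and the same inequality holds in the Calkin algebra for $\mu\notin\sigma_e(T)$.

\subsection{The chaotic order}

Besides the operator monotonicity of the logarithm, we need the following form of Furuta's inequality.

\begin{teo}[Fujii, Furuta and Kamei \cite{FFK}]\label{furuta}
If $A$ and $B$ are positive invertible operators with $\log B\le\log A$, then
\[
(A^{r/2}B^pA^{r/2})^{r/(p+r)}\le A^r\qquad\text{for all }p,r>0 .
\]
\end{teo}

\subsection{Almost normal operators}

The next result is a quantitative form of Lin's theorem on almost commuting matrices.

\begin{teo}[Kachkovskiy and Safarov {\cite[Theorem 1.1]{KS}}]\label{lin}
There is an absolute constant $C$ such that, for every $A\in B(\hil)$,
\[
\dist(A,\cN)\le C\big(\|[A^*,A]\|^{1/2}+d(A)\big),
\]
where $d(A)$ is the supremum over $\mu\in\C$ of the distance from $A-\mu$ to the invertible operators.
\end{teo}

\begin{cor}\label{lin2}
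If $\hil$ is separable and $\ind(A-\mu)=0$ for all $\mu\notin\sigma_e(A)$, then $\dist(A,\cN)\le2C\|[A^*,A]\|^{1/2}$.
\end{cor}

\begin{proof}
Put $\delta=\|[A^*,A]\|$ and $Y=A-\mu$. If $Y$ is Fredholm, it has index zero, so it is a limit of invertible operators. Otherwise $0$ lies in the essential spectrum of $Y^*Y$ or of $YY^*$, and so both essential spectra meet $[0,\delta]$. For $\eps>\delta^{1/2}$, the spectral projections $P$ of $|Y|$ and $Q$ of $|Y^*|$ for $[0,\eps]$ then have infinite rank. Let $V$ be a partial isometry from $P\hil$ onto $Q\hil$. For each $\eta>0$, the operator $Y(1-P)+\eta V$ is invertible and lies within $\eps+\eta$ of $Y$. Hence $d(A)\le\delta^{1/2}$.
\end{proof}

\section{The iterated Aluthge transform}

\subsection{Asymptotic normality for invertible operators}

\begin{fed}
A \textit{profile} is a nondecreasing real sequence $u=(u_j)_{j\in\Z}$ whose increments $p_j=u_j-u_{j-1}$ are nonzero precisely on an interval of $\Z$, possibly unbounded. The profile \textit{controls} an invertible operator $T$ if
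\begin{equation}\label{control}
p_j\,(y-u_j)\le p_{j+1}\,(x-u_{j-1})\qquad\text{for all }j\in\Z ,
\end{equation}
both for $(x,y)=(\log|T|,\log|T^*|)$ and for $(x,y)=(\log|T^*|,\log|T|)$.
\end{fed}

If $p_j>0$, then \eqref{control} says that $y\le\psi(x)$, where $\psi$ is the affine function with $\psi(u_{j-1})=u_j$ and $\psi(u_j)=u_{j+1}$. The following comparison theorem is our main tool. We prove it in Section \ref{proof}, and draw its consequences first.

\begin{teo}\label{key}
If the profile $u$ controls $T$, then the profile $u'_j=\frac12(u_{j-1}+u_j)$ controls $\Delta(T)$. Consequently, $T_n$ is controlled by the profile $j\mapsto\EE\,u_{j-B_n}$.
\end{teo}

\begin{teo}\label{rate}
For every invertible operator $T$ and every $n\ge0$,
\[
\big\|\log|T_n|-\log|T_n^*|\,\big\|\le\beta_n\log\kappa(T).
\]
In particular, $\|[T_n^*,T_n]\|\le2\|T\|^2\beta_n\log\kappa(T)$. For each $\kappa>1$ there is an operator with $\kappa(T)=\kappa$ for which the first inequality is an equality for all $n$.
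\end{teo}

\begin{proof}
Let $m=-\log\|T^{-1}\|$ and $M=\log\|T\|$. Both $\log|T|$ and $\log|T^*|$ lie between $m$ and $M$. This settles the cases $n=0$ and $m=M$, so assume $n\ge1$ and $m<M$. It also shows that $T$ is controlled by the profile equal to $m$ for $j<0$ and to $M$ for $j\ge0$. By Theorem \ref{key}, $T_n$ is controlled by a profile $u$ with increments $p_j=\PP(B_n=j)\log\kappa(T)$.

Take $j=\lceil n/2\rceil$. Then $p_j=\beta_n\log\kappa(T)$ is the largest increment, and $p_{j-1}>0$. Let $x,y$ be $\log|T_n|$ and $\log|T_n^*|$, in either order. The inequalities \eqref{control} with indices $j$ and $j-1$ read
\[
y-u_j\le\frac{p_{j+1}}{p_j}\,(x-u_{j-1}),\qquad
y-u_j\le\frac{p_j}{p_{j-1}}\,(x-u_{j-1}).
\]
The first slope is at most $1$ and the second is at least $1$. A convex combination gives $y-u_j\le x-u_{j-1}$, that is, $y-x\le p_j$. Since the order was arbitrary, $\|y-x\|\le p_j$. As $x,y\le M$, the formula
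\[
e^{2y}-e^{2x}=2\int_0^1e^{2ty}(y-x)e^{2(1-t)x}\,dt
\]
gives the bound on the self-commutator.

Finally, let $Te_i=w_ie_{i+1}$ be an invertible shift on $\ell^2(\Z)$ with positive weights. Then $T_n$ is the shift with weights $w^{(n)}_i$ given by
\begin{equation}\label{shift}
\log w_i^{(n)}=\EE\log w_{i+B_n},
\end{equation}
and $|T_n|$, $|T_n^*|$ are diagonal with entries $w^{(n)}_i$, $w^{(n)}_{i-1}$. If $w_i=1$ for $i<0$ and $w_i=\kappa$ for $i\ge0$, then $\log w^{(n)}_i-\log w^{(n)}_{i-1}=\PP(B_n=-i)\log\kappa$. This gives equality.
\end{proof}

A different profile yields an estimate that does not involve $\|T^{-1}\|$. It will allow us to reach non invertible operators.

\begin{pro}\label{uniform}
For each $L>0$ there is a sequence $\eps_n(L)\to0$ with the following property. If $Y$ is invertible, $\|Y\|\le1$ and $\|\log|Y|-\log|Y^*|\,\|\le L$, then $Y_n=\Delta^n(Y)$ satisfies $\|[Y_n^*,Y_n]\|\le\eps_n(L)$.
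\end{pro}

\begin{proof}
It suffices to consider large $n$. The hypotheses say that the profile $L\min(j,0)$ controls $Y$. So $Y_n$ is controlled by
\[
u_j=-L\,\EE\max(B_n-j,0),\qquad p_j=L\,\PP(B_n\ge j).
\]
Take $j=\lceil n/2+n^{2/3}\rceil$, and let $x,y\le0$ be $\log|Y_n|$ and $\log|Y_n^*|$, in either order. By \eqref{control},
\[
y\le s_nx+\eta_n,\qquad\text{where}\quad s_n=\frac{\PP(B_n>j)}{\PP(B_n\ge j)},\quad\eta_n=-u_{j-1}.
\]
Hoeffding's inequality gives $0\le\eta_n\le Ln\,\PP(B_n\ge j)\le Ln\exp(-2n^{1/3})$. Since $j/n\to1/2$, the quotient $\PP(B_n=j+l)/\PP(B_n=j)$ tends to $1$ for each fixed $l$. Hence $s_n\to1$.

Put $\theta_n=\min(s_n,1-\eta_n)$. Then $1-y\ge\theta_n(1-x)$, so $(1-y)^{-1}\le\theta_n^{-1}(1-x)^{-1}$. Exchanging $x$ and $y$, we get
\[
\|(1-x)^{-1}-(1-y)^{-1}\|\le\theta_n^{-1}-1\longrightarrow0 .
\]
Now $e^{2x}=\varphi((1-x)^{-1})$, where $\varphi(t)=e^{2-2/t}$ extends continuously to $[0,1]$. By polynomial approximation, $A\mapsto\varphi(A)$ is uniformly continuous on positive contractions, with a modulus independent of the Hilbert space. So $\|e^{2x}-e^{2y}\|$ is bounded by a null sequence depending only on $L$.
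\end{proof}

\subsection{The functional calculus of the iterates}

In this subsection no invertibility is assumed.

\begin{teo}\label{calculus}
Let $T\in B(\hil)$ and let $f$ be holomorphic near $\sigma(T)$. Then $\|f(T_n)\|$ decreases to $\max_{\sigma(T)}|f|$. In particular, $\|(T_n-\mu)^{-1}\|$ decreases to $1/\dist(\mu,\sigma(T))$ for every $\mu\notin\sigma(T)$.
\end{teo}

The proof analyzes the case of equality in Proposition \ref{basic}(3). Fix a rational function $f$. If $\|f(X)\|\le1$, consider the closed subspace
\[
E(X)=\{\xi:\|f(X)\xi\|=\|\xi\|\}=\ker\big(1-f(X)^*f(X)\big).
\]
We say that $X$ has a \textit{chain of length $k$} if there is $\xi\ne0$ such that $\xi,X\xi,\dots,X^k\xi$ all belong to $E(X)$.

\begin{lem}\label{chain}
Suppose that $\|f(X)\|\le1$ and $\max_{\sigma(X)}|f|<1$. If $\Delta(X)$ has a chain of length $k$, then $X$ has a chain of length $k+1$.
\end{lem}

\begin{proof}
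First, $X$ is bounded below on $E(X)$. Otherwise there are unit vectors $\xi_i\in E(X)$ with $X\xi_i\to0$. Then $0\in\sigma(X)$ and $1=\|f(X)\xi_i\|\to|f(0)|<1$, which is absurd.

Write $X=Ua$ with $a=|X|$, and let $\hil'=(\ker a)^\perp$. For $\re z\ge0$ we define $a^z$ to be zero on $\ker a$. The subspace $\hil'$ reduces $\Delta(X)$, and $\Delta(X)$ vanishes on $\ker a$. If $\ker a\neq0$, then $|f(0)|<1$. Hence $E(\Delta(X))\subseteq\hil'$.

For $0\le\re z\le1$ we define an operator $F(z)$ on $\hil'$. If $X$ is invertible, let $F(z)=a^zf(X)a^{-z}$. Otherwise write $f(w)=f(0)+wg(w)$ and let $F(z)=f(0)+a^zg(X)Ua^{1-z}$. In both cases $F$ is bounded and strongly continuous on the closed strip, and holomorphic inside. As operators on $\hil'$,
\[
F(\tfrac12)=f(\Delta(X)),\quad F(it)=a^{it}f(X)a^{-it},\quad F(1+it)=a^{it}U^*f(X)Ua^{-it}
\]
for $t\in\R$. By the three lines theorem, $\|F(z)\|\le1$.

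Let $\xi\in E(\Delta(X))$ be a unit vector. The function $\langle F(z)\xi,F(\frac12)\xi\rangle$ attains its maximum modulus $1$ at $z=\frac12$, so it is constant. Thus $\|F(z)\xi\|=1$ on the whole strip. The boundary values show that $a^{it}\xi$ and $Ua^{it}\xi$ belong to $E(X)$ for all $t\in\R$. Let $\cM$ be the closed span of all these vectors $a^{it}\xi$. Then $\cM$ reduces $a$, and
\[
E(\Delta(X))\subseteq\cM\subseteq E(X),\qquad U\cM\subseteq E(X).
\]
By the first paragraph, the restriction of $a$ to $\cM$ is invertible.

Now suppose that $\xi_j=\Delta(X)^j\xi_0\in E(\Delta(X))$ for $0\le j\le k$, with $\xi_0\ne0$. Choose $\zeta_j\in\cM$ with $a^{1/2}\zeta_j=\xi_j$. Then $X\zeta_j=Ua^{1/2}\xi_j\in U\cM\subseteq E(X)$ for $0\le j\le k$. For $j<k$,
\[
a^{1/2}(X\zeta_j-\zeta_{j+1})=\Delta(X)\xi_j-\xi_{j+1}=0 .
\]
So $X\zeta_j-\zeta_{j+1}\in E(X)\cap\ker X=\{0\}$. Hence $\zeta_0\neq0$ generates a chain of length $k+1$ for $X$.
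\end{proof}

We shall use the following construction twice. Let $\cA$ be the $C^*$-algebra of bounded sequences in $B(\hil)$ modulo the sequences that tend to zero in norm. We let $\cA$ act in its universal representation, where every element attains its norm at some unit vector. Given integers $n_i\to\infty$ and $m\in\Z$, let $X_m\in\cA$ be the class of the sequence $(T_{n_i+m})_i$, which is defined for large $i$. By Proposition \ref{basic} and \eqref{res},
\begin{equation}\label{eternal}
\Delta(X_m)=X_{m+1},\qquad\sigma(X_m)\subseteq\sigma(T),\qquad\|f(X_m)\|=\lim_{n\to\infty}\|f(T_n)\|
\end{equation}
for all $m\in\Z$ and all rational $f$ with poles off $\sigma(T)$.

\begin{proof}[Proof of Theorem \ref{calculus}]
By Runge's theorem and Proposition \ref{basic}(3), we may assume that $f=p/q$, where $p,q$ are polynomials of degree at most $d$ and $q$ has no zeros in $\sigma(T)$. The sequence $\|f(T_n)\|$ is nonincreasing and bounded below by $\max_{\sigma(T)}|f|$. Suppose that its limit is larger than this number, and normalize $f$ so that the limit is $1$.

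Take $n_i=i$ in the construction above. Then $\|f(X_m)\|=1$, so every $X_m$ has a chain of length $0$. By Lemma \ref{chain}, $X_0$ has chains of every length. Given $l\ge1$, let $\zeta$ generate a chain of length $dl$, and put
\[
\xi_j=p(X_0)^jq(X_0)^{l-j}\zeta\qquad(0\le j\le l).
\]
These vectors belong to $E(X_0)$. Moreover $\xi_0\ne0$ and $f(X_0)\xi_j=\xi_{j+1}$ for $j<l$. Therefore $\|f(X_0)^l\xi_0\|=\|\xi_0\|$. As $l$ is arbitrary, $f(X_0)$ has spectral radius $1$. This contradicts $\sigma(X_0)\subseteq\sigma(T)$.
\end{proof}

\subsection{Asymptotic normality for non invertible operators}

\begin{teo}\label{normality}
If $T\in B(\hil)$ satisfies {\rm(R)}, then $\|[T_n^*,T_n]\|\to0$.
\end{teo}

\begin{proof}
We may assume that $\|T\|\le1/2$. Let $\Omega$ be a component of $\C\setminus\sigma(T)$ whose closure contains $0$. Fix $\mu_0\in\Omega$ with $0<|\mu_0|\le1/2$, and put $\rho=|\mu_0|/2$. Form the elements $X_m$ for $n_i=i$, so that $\|[X_0^*,X_0]\|=\limsup_n\|[T_n^*,T_n]\|$. By \eqref{eternal} and Theorem \ref{calculus}, $\sigma(T)$ is a spectral set for every $X_m$.

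Let $m\ge1$, let $\mu\in\Omega$ with $|\mu|<\rho$, and put $Y=X_{-m}-\mu$. Then $Y$ is an invertible contraction, and $K=\sigma(T)-\mu$ is a spectral set for $Y$. The set $K$ lies in the unit disc, and its complement contains a path from $0$ to $\mu_0-\mu$, a point of modulus at least $\rho$. By Theorem \ref{appendix} of the Appendix, $\|\log|Y|-\log|Y^*|\,\|\le L$, where $L$ depends only on $\rho$. Proposition \ref{uniform} gives
\[
\big\|[\Delta^m(Y)^*,\Delta^m(Y)]\big\|\le\eps_m(L).
\]
Let $\mu\to0$ within $\Omega$. Since $\Delta^m$ is continuous and $\Delta^m(X_{-m})=X_0$, we obtain $\|[X_0^*,X_0]\|\le\eps_m(L)$. Now let $m\to\infty$.
\end{proof}

\begin{rem}
Let $K$ be a compact set containing a disc $D(0,r)$. Let $N$ be normal with spectrum $K$, let $S$ be the unilateral shift, and put $T=N\oplus rS^*$. Then $\sigma(T)=K$, and $T_n=N\oplus0_n\oplus rS^*$ with a zero block of size $n$. So $\|[T_n^*,T_n]\|=r^2$ for all $n$.

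If $\C\setminus K$ has finitely many components, then (R) just says that $0$ is not an interior point of $K$. For such $K$ the criterion is therefore exact: \textit{$\|[T_n^*,T_n]\|\to0$ for all operators with spectrum $K$ if and only if $0$ is not an interior point of $K$.} We do not know what happens when $0$ is a boundary point of $K$ lying in the closure of no component of the complement.
\end{rem}

\subsection{Convergence up to unitary equivalence}

\begin{teo}\label{orbits}
Let $\hil$ be separable and infinite dimensional, and let $T\in B(\hil)$ satisfy {\rm(R)}.
\begin{enumerate}
\item $\dist(T_n,\cN)\to0$ if and only if $\ind(T-\mu)=0$ for every $\mu\notin\sigma_e(T)$. If this holds and $T$ is invertible, then, with an absolute constant $C$,
\[
\dist(T_n,\cN)\le C\,\|T\|\,(\log\kappa(T))^{1/2}\,n^{-1/4}\qquad(n\ge1).
\]
\item There are unitaries $W_n$ such that $W_nT_nW_n^*$ converges in norm if and only if every point of $\sigma(T)\setminus\sigma_e(T)$ is isolated in $\sigma(T)$.
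\item Every norm limit point $N$ of a sequence $W_nT_nW_n^*$, with $W_n$ unitary, is normal and satisfies $\sigma(N)=\sigma(T)$ and $\sigma_e(N)=\sigma_e(T)$. The multiplicity in $N$ of a point $\mu\in\sigma(T)\setminus\sigma_e(T)$ is the rank $m(\mu)$ of the Riesz idempotent of $T$ at $\mu$.
\end{enumerate}
\end{teo}

\begin{proof}
\textit{Item 1.} If the indices of $T$ vanish, so do those of $T_n$, and we apply Corollary \ref{lin2} with Theorems \ref{normality} and \ref{rate}. Conversely, suppose that $\|T_n-N_n\|\to0$ with $N_n$ normal, and let $\mu\notin\sigma_e(T)$. The inverses of $T_n-\mu$ in the Calkin algebra are uniformly bounded. So, for large $n$, the operator $N_n-\mu$ is Fredholm with the index of $T_n-\mu$, which is that of $T-\mu$. A normal Fredholm operator has index zero.

\textit{Item 3.} The operator $N$ is normal by Theorem \ref{normality}. By \eqref{res}, $\sigma(N)\subseteq\sigma(T)$. The reverse inclusion holds because the invertible operators form an open set and $\sigma(T_n)=\sigma(T)$. The same argument in the Calkin algebra gives $\sigma_e(N)=\sigma_e(T)$. Since $N$ is normal, the points of $\sigma(N)\setminus\sigma_e(N)$ are isolated in $\sigma(N)$. The Riesz idempotents at these points converge along the subsequence, so their ranks are preserved.

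\textit{Item 2.} We have just proved necessity. Assume now that the points of $K\setminus K_e$ are isolated in $K$, where $K=\sigma(T)$ and $K_e=\sigma_e(T)$. Their multiplicities $m(\mu)$ are finite. Every $\mu\notin K_e$ is a limit of points of $\C\setminus K$, so all the indices vanish. By item 1 there are normal operators $N_n$ with $\|T_n-N_n\|\to0$. Let $N$ be a diagonal operator whose entries are the points $\mu\in K\setminus K_e$, each repeated $m(\mu)$ times, and the points of a countable dense subset of $K_e$, each repeated infinitely often. It suffices to show that the distance from $N$ to the unitary orbit of $N_n$ tends to zero.

Fix $\eps>0$. The set $F=\{\mu\in K:\dist(\mu,K_e)\ge\eps\}$ is finite. Choose $0<\eta<\eps$ such that $D(\mu,3\eta)\cap K=\{\mu\}$ for all $\mu\in F$. For large $n$:
\begin{itemize}
\item[(a)] every point of $\sigma(N_n)$ is at distance less than $\eta$ from $K$;
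\item[(b)] for $\mu\in F$, the spectral projection of $N_n$ for $D(\mu,\eta)$ has rank $m(\mu)$;
\item[(c)] every point of $K_e$ is at distance less than $\eps$ from $\sigma_e(N_n)$.
\end{itemize}
Indeed, by \eqref{res} the resolvents of the $T_n$ are uniformly bounded on the set $\{z:\dist(z,K)\ge\eta\}$. This gives (a), and it gives (b) by comparing Riesz idempotents. Property (c) holds because $\sigma_e(T_n)=K_e$ and $N_n$ is normal. The operator $N$ also satisfies (a), (b) and (c).

Let $G\subseteq K_e$ be a maximal set whose points are at mutual distances at least $2\eps$. It is finite. Let $\varphi$ be a Borel function that sends $D(\mu,\eta)$ to $\mu$ for $\mu\in F$, and sends every other point to a nearest point of $G$. By (a), $\|\varphi(N_n)-N_n\|\le4\eps$. By (b) and (c), $\varphi(N_n)$ has each $\mu\in F$ as an eigenvalue of multiplicity $m(\mu)$, and each point of $G$ as an eigenvalue of infinite multiplicity. The same is true for $N$. So $\varphi(N_n)$ and $\varphi(N)$ are unitarily equivalent, and $N$ is within $8\eps$ of a unitary conjugate of $N_n$.
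\end{proof}

\begin{rem}
The condition in item 2 holds whenever $\sigma(T)$ has empty interior, since a non isolated boundary point of $\sigma(T)$ belongs to $\sigma_e(T)$. It also holds for every infinite direct sum $T=A\oplus A\oplus\cdots$.

Take for $A$ a bilateral shift whose weights are alternately $1$ and $2$ on blocks of rapidly increasing length. By \eqref{shift}, $w_0^{(n)}$ oscillates between $1$ and $2$. Then $\{T_n\}$ converges up to unitary equivalence but diverges weakly, so the unitaries are needed. On the other hand, if $T$ satisfies (R) but not the condition in item 2, then $\{T_n\}$ has no norm convergent subsequence.

For matrices the term $d(A)$ in Theorem \ref{lin} vanishes. So the bound in item 1 holds for every invertible matrix, with a constant independent of its size.
\end{rem}

\subsection{Convergence in norm}

\begin{teo}\label{convergence}
Let $T$ be invertible and put $\omega(k)=\log\max_{|j|\le k}\|T^j\|$. If
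\[
\sum_{k\ge1}\frac{\omega(k)^2}{k^2}<\infty ,
\]
then $\{T_n\}$ converges in norm to a unitary operator $T_\infty$. If $T$ is similar to a unitary operator, then $\|T_n-T_\infty\|=O(n^{-1/2})$.
\end{teo}

\begin{proof}
The letter $C$ denotes constants that depend on $T$. Let
\[
v_n(k)=\log\max(\|T_n^k\|,\|T_n^{-k}\|),\qquad\delta_n=v_n(1)=\|\log|T_n|\,\| .
\]
The sequence $\delta_n$ is nonincreasing. We have $v_n(0)=0$, and Proposition \ref{basic}(4), applied to $T_n$ and $(T_n^*)^{-1}$, gives
\[
v_{n+1}(k)\le\tfrac12\big(v_n(k-1)+v_n(k+1)\big)\qquad(k\ge1).
\]
For each $m\ge1$, submultiplicativity gives $v_0(k)\le\omega(m)(k/m+1_{\{k\ge1\}})$. The linear recursion above fixes the function $k\mapsto k$. In $n$ steps it turns $1_{\{k\ge1\}}$ into the probability that a simple random walk started at $k$ has not yet visited $0$. For $k=1$ this probability is $\beta_n$, by the reflection principle. Taking $m=\lceil\sqrt n\,\rceil$, we find
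\begin{equation}\label{delta}
\delta_n\le\omega(m)\Big(\frac1m+\beta_n\Big)\le\frac{2\,\omega(\lceil\sqrt n\,\rceil)}{\sqrt n}\ .
\end{equation}
Hence $\sum_n\delta_n^2n^{-1/2}\le C\sum_k\omega(k)^2k^{-2}<\infty$. In particular $\delta_n\to0$.

Put $\nu_n=\|\log|T_n|-\log|T_n^*|\,\|$. Theorem \ref{rate}, applied to $T_{\lfloor n/2\rfloor}$, gives $\nu_n\le C\delta_{\lfloor n/2\rfloor}n^{-1/2}$. Write $T_n=U_n|T_n|$, and let $b=|T_n|^{1/2}$, $c=U_n^*bU_n$ and $Z=cb$. Then $T_{n+1}=U_nZ$, so $U_{n+1}=U_nZ|Z|^{-1}$. Moreover,
\[
\|Z-Z^*\|=\|[c-b,\,b-1]\|\le C\nu_n\delta_n .
\]
For large $n$, both $Z$ and $\frac12(Z+Z^*)$ lie in a small ball around $1$. On this ball the map $A\mapsto A(A^*A)^{-1/2}$ is Lipschitz, by the binomial series, and it takes the value $1$ at the positive operator $\frac12(Z+Z^*)$. Therefore
\[
\|U_{n+1}-U_n\|\le C\nu_n\delta_n\le C\,\delta_{\lfloor n/2\rfloor}^2\,n^{-1/2}.
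\]
This is summable, so $U_n$ converges to a unitary $T_\infty$. Since $\|T_n-U_n\|\le C\delta_n$, so does $T_n$.

If $T$ is similar to a unitary, then $\omega$ is bounded. By \eqref{delta}, $\delta_n=O(n^{-1/2})$, and so $\|U_{n+1}-U_n\|=O(n^{-3/2})$. This gives the stated rate.
\end{proof}

\begin{rem}
The hypothesis holds if $\log\|T^{\pm k}\|=O(k^\alpha)$ for some $\alpha<1/2$. The rate $n^{-1/2}$ is optimal. Indeed, the bilateral shift with $w_0=2$ and all other weights equal to $1$ is similar to a unitary, and \eqref{shift} gives $\|T_n-T_\infty\|=2^{\beta_n}-1$.
\end{rem}

\section{Proof of Theorem \ref{key}}\label{proof}

\subsection{Affine bounds in one step}

For selfadjoint operators $h$ and $z$, write
\[
\Lambda(h,z)=\tfrac12\log\big(e^{h/2}e^ze^{h/2}\big).
\]
If $T=U|T|$ is invertible and $h=\log|T|$, then $U$ is unitary, $UhU^*=\log|T^*|$, and
\begin{equation}\label{step}
\log|\Delta(T)|=\Lambda(h,U^*hU),\qquad\log|\Delta(T)^*|=\Lambda(h,UhU^*).
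\end{equation}
When $h$ and $z$ commute, $\Lambda(h,z)$ is their average. The next lemma shows that it behaves like the average with respect to affine bounds, even when they do not commute.

\begin{lem}\label{affine}
Let $s\ge0$ and $c\in\R$. If $z\le sh+c$, then $\Lambda(h,z)\le\frac12(h+sh+c)$. If $z\ge sh+c$, then $\Lambda(h,z)\ge\frac12(h+sh+c)$.
\end{lem}

\begin{proof}
Suppose that $z\le sh+c$. If $s=0$, then $e^{h/2}e^ze^{h/2}\le e^{h+c}$. If $s>0$, apply Theorem \ref{furuta} with $A=e^{sh}$, $B=e^{z-c}$, $p=1$ and $r=1/s$. It gives
\[
\big(e^{h/2}e^{z-c}e^{h/2}\big)^{1/(1+s)}\le e^h .
\]
In both cases we conclude by taking logarithms. The second assertion follows from the first, because $\Lambda(-h,-z)=-\Lambda(h,z)$.
\end{proof}

\subsection{The proof}

The increments of $u'$ are $p'_j=\frac12(p_{j-1}+p_j)$, so $u'$ is a profile. Let $h=\log|T|$, and let $z$ stand for either $UhU^*$ or $U^*hU$. Conjugation by $U^*$ carries the pair $(h,UhU^*)$ to the pair $(U^*hU,h)$. Since $u$ controls $T$ in both orders, \eqref{control} holds for $(x,y)=(h,z)$ and for $(x,y)=(z,h)$, with either choice of $z$.

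Let $x',y'$ be $\log|\Delta(T)|$ and $\log|\Delta(T)^*|$, in either order. By \eqref{step}, both have the form $\Lambda(h,z)$. Fix $j\in\Z$. We must prove that
\begin{equation}\label{goal}
p'_j\,(y'-u'_j)\le p'_{j+1}\,(x'-u'_{j-1}).
\end{equation}

Suppose first that $p_j>0$, and define a selfadjoint operator $t$ by $h=u_{j-1}+p_jt$. We use \eqref{control} with index $j-1$ for the pair $(z,h)$, and with index $j$ for the pair $(h,z)$. This gives
\[
u_{j-2}+p_{j-1}t\ \le\ z\ \le\ u_j+p_{j+1}t .
\]
Both bounds are nondecreasing affine functions of $h$. By Lemma \ref{affine},
\[
u'_{j-1}+p'_jt\ \le\ \Lambda(h,z)\ \le\ u'_j+p'_{j+1}t .
\]
Applying the upper bound to $y'$ and the lower bound to $x'$, we obtain
\[
p'_j\,(y'-u'_j)\le p'_jp'_{j+1}\,t\le p'_{j+1}\,(x'-u'_{j-1}),
\]
which is \eqref{goal}.

Suppose now that $p_j=0$. Since $u$ is a profile, $p_{j-1}=0$ or $p_{j+1}=0$. If both vanish, so do both sides of \eqref{goal}.

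If $p_{j-1}=0<p_{j+1}$, then $p'_j=0$ and $u'_{j-1}=u_{j-1}$. By \eqref{control} with index $j$, both $h$ and $z$ are at least $u_{j-1}$. Lemma \ref{affine} with $s=0$ gives $x'\ge u'_{j-1}$, and \eqref{goal} follows.

If $p_{j+1}=0<p_{j-1}$, then $p'_{j+1}=0$ and $u'_j=u_{j-1}$. By \eqref{control} with index $j-1$, both $h$ and $z$ are at most $u_{j-1}$. Hence $y'\le u'_j$, and \eqref{goal} follows again.

Thus $u'$ controls $\Delta(T)$. The statement about $T_n$ follows by induction. \qed

\appendix

\section{Appendix: Spectral sets that do not surround the origin}

The estimate below is in the spirit of Kato's comparison between the fractional powers of an accretive operator and those of its adjoint \cite{Ka}. No sector is available here, so we first construct a substitute for the function $z^\gamma$.

\subsection{A substitute for fractional powers}

Fix $0<\rho\le1$. Let $K$ be a compact subset of the closed unit disc whose complement contains a path from $0$ to a point of modulus at least $\rho$. In particular $0\notin K$. In this Appendix, all constants depend only on $\rho$.

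\begin{lem}\label{functions}
There are constants $C$ and $0<\gamma\le1/2$, and functions $e_r$ $(r>0)$ and $g$ holomorphic near $K$, such that for all $z\in K$
\begin{gather}
|e_r(z)|\le C\min(1,r/|z|),\qquad|1-e_r(z)|\le C\min(1,|z|/r),\label{cut}\\
\re g(z)\ge|z|^\gamma,\qquad|g(z)|\le C|z|^\gamma.\label{power}
\end{gather}
\end{lem}

\begin{proof}
We may take the path to be a simple polygonal arc $\Gamma$. For $r\le\rho$, it has a subarc $\Gamma_r$ contained in $\{r/4\le|z|\le r\}$, with endpoints $\alpha,\alpha'$ of moduli $r/4$ and $r$. On $\C\setminus\Gamma_r$ consider the holomorphic function
\[
J(z)=z-\frac{\alpha+\alpha'}2-\sqrt{(z-\alpha)(z-\alpha')},
\]
with the branch of the root for which $J$ vanishes at infinity. For $|z|\le2r$ we have $|J(z)|\le6r$. By Schwarz's lemma at infinity, $|J(z)|\le12r^2/|z|$ for $|z|\ge2r$. Also
\[
|J(0)|=\tfrac12\big|\sqrt\alpha\pm\sqrt{\alpha'}\,\big|^2\ge r/8 .
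\]
Put $e_r=J/J(0)$. Then $|e_r(z)|\le96\min(1,r/|z|)$. By Schwarz's lemma in $D(0,r/4)$, we get $|1-e_r(z)|\le196\min(1,|z|/r)$. For $r>\rho$ put $e_r=1$. Then \eqref{cut} holds on $K$ for all $r>0$, with the constant $C_0=196/\rho$.

For $0<\gamma\le1/2$ define
\[
g=\sum_{j\in\Z}2^{j\gamma}(1-e_{2^j}).
\]
The terms with $2^j>\rho$ vanish, and the series converges uniformly on $\C\setminus\Gamma$. For $z\in K$, let $A(z)=\sum_{2^j\le|z|}2^{j\gamma}$. By \eqref{cut},
\[
|g(z)-A(z)|\le C_0\sum_{2^j\le|z|}\frac{2^{j(\gamma+1)}}{|z|}+C_0\sum_{2^j>|z|}2^{j(\gamma-1)}|z|\le6C_0|z|^\gamma .
\]
On the other hand, $|z|^\gamma\le(2^\gamma-1)A(z)\le2|z|^\gamma$. Choosing $\gamma$ so small that $(2^\gamma-1)^{-1}\ge6C_0+1$, we obtain \eqref{power}.
\end{proof}

\subsection{Comparison of the two moduli}

\begin{teo}\label{appendix}
There is a constant $L$, depending only on $\rho$, such that
\[
\big\|\log|Y|-\log|Y^*|\,\big\|\le L
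\]
for every operator $Y$ that has a set $K$ as above as a spectral set.
\end{teo}

\begin{proof}
The operator $Y$ is invertible because $0\notin K$. Let $0<s\le t$, and let $\xi,\zeta$ be unit vectors with $\|Y\xi\|\le s$ and $\|Y^{-1}\zeta\|\le1/t$. We claim that
\begin{equation}\label{angle}
|\langle\xi,\zeta\rangle|\le C(s/t)^{\gamma/4}.
\end{equation}
Put $\tau=\sqrt{st}$, $\delta=(s/t)^{\gamma/2}$ and $f=(1+\tau^{-\gamma}g)^{-1}$. By \eqref{power}, on $K$ we have
\[
|f|\le\min\big(1,(\tau/|z|)^\gamma\big),\qquad|1-f|\le C(|z|/\tau)^\gamma .
\]
Combine these bounds with \eqref{cut}, using that $\min(1,v)$ is at most $v^\gamma$ and at most $v^{1-\gamma}$. We get, on $K$,
\begin{align*}
|(1-f)e_s|&\le C\delta,&|(1-f)(1-e_s)/z|&\le C\delta/s,\\
|f(1-e_t)|&\le C\delta,&|zfe_t|&\le C\delta t .
\end{align*}
Let $F=f(Y)$, which is a contraction. Since $K$ is a spectral set, the decompositions
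\[
1-f=(1-f)e_s+\frac{(1-f)(1-e_s)}{z}\cdot z,\qquad f=f(1-e_t)+(zfe_t)\cdot\frac1z
\]
show that $\|\xi-F\xi\|\le C\delta$ and $\|F\zeta\|\le C\delta$. As $\|F\|\le1$,
\[
\|\xi-F^*\xi\|^2\le2-2\re\langle F\xi,\xi\rangle\le2\|\xi-F\xi\| .
\]
Now \eqref{angle} follows from $\langle\xi,\zeta\rangle=\langle\xi-F^*\xi,\zeta\rangle+\langle\xi,F\zeta\rangle$.

Let $P_i$ and $Q_i$ be the spectral projections of $|Y|$ and $|Y^*|$ for the interval $[2^i,2^{i+1})$. Only finitely many of them are nonzero. We have $\|YP_i\|\le2^{i+1}$ and $\|Y^{-1}Q_j\|=\|\,|Y^*|^{-1}Q_j\|\le2^{-j}$. So \eqref{angle} gives
\[
\|Q_jP_i\|\le C\,2^{-|j-i|\gamma/4}
\]
for $j>i$. The case $j=i$ is trivial. The case $j<i$ follows by applying the same argument to $Y^*$ and the complex conjugate of $K$.

The operators $(\log2)\sum_iiP_i$ and $(\log2)\sum_jjQ_j$ are within $\log2$ of $\log|Y|$ and $\log|Y^*|$, respectively. Moreover,
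\[
\sum_jjQ_j-\sum_iiP_i=\sum_{d\in\Z}d\sum_iQ_{i+d}P_i .
\]
For fixed $d$, the operators $Q_{i+d}P_i$ have mutually orthogonal ranges and mutually orthogonal initial spaces. Hence their sum has norm at most $C2^{-|d|\gamma/4}$. Since $\sum_d|d|\,2^{-|d|\gamma/4}$ converges, the proof is complete.
\end{proof}

\end{document}
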